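\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\conn}{\mathsf{conn}}
\newcommand{\lvl}{\mathsf{level}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\kmed}{\textsc{$k$-Median}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Near-optimal facility coresets for $k$-Median in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
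\maketitle

\begin{abstract}
In the \kmed{} problem one opens at most $k$ facilities from a candidate set $F$ so as to minimize the total distance from the clients to their nearest open facilities.
A \emph{facility coreset} is a subset of $F$ that still contains a $(1+\eps)$-approximate solution.
Cohen-Addad, Pilipczuk and Pilipczuk showed that in edge-weighted planar graphs a facility coreset of size $k\cdot(\eps^{-1}\log n)^{\Oh(\eps^{-3})}$ can be found in randomized polynomial time.
We determine the size achievable in polynomial time up to a factor polylogarithmic in $1/\eps$.
\begin{itemize}
\item \emph{Upper bound}: a facility coreset of size $\Oh(k\eps^{-2}\log^2(1/\eps))$ can be computed deterministically, in polynomial time independent of $\eps$.
\item \emph{Lower bound}: size $k^{\Oh(1)}\eps^{-2+\delta}$ is not achievable for any $\delta>0$ unless $\mathsf{P}=\mathsf{NP}$. Under the Exponential Time Hypothesis, neither is size $k\eps^{-2}/\log^{c}(1/\eps)$, for some constant $c$.
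\end{itemize}
The upper bound rests on a packing argument for distance vectors, which uses a notion of area on the faces of a weighted planar graph.
\end{abstract}

\section{Introduction}

This paper is about how many candidate centers of a planar clustering instance have to survive polynomial-time preprocessing.
An instance of \kmed{} consists of a connected $n$-vertex graph $G$ with positive rational edge lengths, a set $C\subseteq V(G)$ of \emph{clients} with positive rational weights $w(c)$, a set $F\subseteq V(G)$ of \emph{facilities}, and an integer $k\geq1$.
A \emph{solution} is a set $D\subseteq F$ with $|D|\leq k$, and its cost is $\conn(D)=\sum_{c\in C}w(c)\,\dist(c,D)$.
A set $F_0\subseteq F$ is a \emph{facility $\eps$-coreset}, also called a centroid set, if it contains a solution of cost at most $1+\eps$ times the optimum.

Such sets go back to the work of Matou\v{s}ek~\cite{Mat00} on Euclidean clustering.
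Their existence is not an issue, since an optimum solution is a facility coreset of size at most $k$.
In planar graphs one of that size can even be found in time $n^{\mathrm{poly}(1/\eps)}$, by the local search of Cohen-Addad, Klein and Mathieu~\cite{CKM19}.
The question is what can be done in time polynomial in both $n$ and $1/\eps$, before an expensive algorithm is started.

Cohen-Addad, Pilipczuk and Pilipczuk~\cite{CPP19} gave the first construction for planar graphs.
It is randomized and has size $k\cdot(\eps^{-1}\log n)^{\Oh(\eps^{-3})}$.
From it they derived an approximation scheme for \kmed{} with running time $2^{\Oh(k\eps^{-3}\log(k/\eps))}\cdot n^{\Oh(1)}$, and an efficient approximation scheme for \textsc{Uniform Facility Location}, which relies on the linear dependence on $k$.
Braverman, Jiang, Krauthgamer and Wu~\cite{BJKW21} removed the dependence on $n$, obtaining size $k^{\Oh(1)}\cdot2^{\mathrm{poly}(1/\eps)}$; see also the centroid sets of Cohen-Addad, Saulpic and Schwiegelshohn~\cite{CSS21}.
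Later, Cohen-Addad et al.~\cite{CDRSS25} reduced the number of \emph{clients} to $\widetilde{\Oh}(k\eps^{-2})$, using the bounded VC-dimension of balls in planar graphs~\cite{BT15}.
Applying the Sauer--Shelah lemma to such a reduced instance leads to a facility coreset of size polynomial in $k$ and $1/\eps$, though of high degree in both.

We show that the right answer is $k/\eps^2$, up to logarithms of $1/\eps$.

\subparagraph*{Our results.}
The main result is the following.

\begin{theorem}\label{thm:upper}
Given a \kmed{} instance on a planar graph and $\eps\in(0,1/2]$, one can compute a facility $\eps$-coreset of size $\Oh(k\eps^{-2}\log^2(1/\eps))$.
The algorithm is deterministic and its running time is polynomial in the size of the instance, independently of $\eps$.
\end{theorem}

As in~\cite{CPP19}, an exact algorithm run on the coreset gives a parameterized approximation scheme.

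\begin{corollary}\label{cor:fpt}
A $(1+\eps)$-approximate solution of \kmed{} on a planar graph can be computed in deterministic time $(k/\eps)^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$.
\end{corollary}
\begin{proof}
Marx and Pilipczuk~\cite{MP22} solve the following problem in time $|F_0|^{\Oh(\sqrt k)}$ times a polynomial.
Given an edge-weighted planar graph, a vertex set $F_0$, and a family of balls with prizes, choose $k$ vertices of $F_0$ maximizing the total prize of the balls they hit.
Take $F_0$ from Theorem~\ref{thm:upper}; we may assume $|F_0|>k$.
For a client $c$ with distances $d_1\leq\dots\leq d_m$ to the vertices of $F_0$, and for each $i<m$, create a ball of radius $d_i$ around $c$ with prize $w(c)(d_{i+1}-d_i)$.
A set $D\subseteq F_0$ collects $w(c)(d_m-\dist(c,D))$ from these balls, so maximizing the prize minimizes $\conn(D)$.
\end{proof}

Our second theorem says that the exponent $2$ cannot be lowered, even at the price of any polynomial in $k$, and that the factors $k$ and $\eps^{-2}$ are needed simultaneously.

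\begin{theorem}\label{thm:lower}
There is a constant $c$ with the following property.
Suppose an algorithm computes facility $\eps$-coresets for planar instances with unit client weights in time $(n/\eps)^{\Oh(1)}$.
\begin{enumerate}[(a)]
\item If their size is $\Oh(k^{\alpha}\eps^{-2+\delta})$ for some constants $\alpha,\delta>0$, then $\mathsf{P}=\mathsf{NP}$.
\item If for some rational $\gamma>0$ their size is $\Oh(k\eps^{-2}/\log^{c}(1/\eps))$ whenever $\eps^{-\gamma}\leq k\leq2\eps^{-\gamma}$, then the Exponential Time Hypothesis (ETH) fails.
\end{enumerate}
For a randomized algorithm with success probability $1/2$, the conclusions are $\mathsf{NP}=\mathsf{RP}$ and the failure of randomized ETH, respectively.
\end{theorem}

We leave open the exact power of the logarithm, and in particular whether size $\Oh(k\eps^{-2})$ is achievable.

\subparagraph*{Our techniques.}
The outline of the construction comes from~\cite{CPP19}: cut the graph into regions bounded by a few paths of a Voronoi forest, put portals on these paths, and keep one facility out of every group with similar distances to the portals.
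The main difference lies in counting the groups.

The number of distance profiles in \emph{unweighted} planar graphs has been studied by Li and Parter~\cite{LP19} and by Joret and Rambaud~\cite{JR24}, and Fredslund-Hansen, Mozes and Weimann~\cite{FMW26} recently proved a tight quadratic bound for distances to a single face.
We need a quadratic bound for arbitrary edge lengths, with different precision at different portals, and with clients inside the region.
To get it, we extend the distance functions continuously to the faces of a triangulation.
Inside a triangle, every vertex of the graph is colored by the corner through which it is reached.
By planarity, the points at which three given vertices get three different colors have small total area.
On the other hand, we show that a facility which differs noticeably from all the others owns a fixed amount of such area, or else a fixed amount of entire level curves.
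This is modeled on the packing argument of Chazelle and Welzl~\cite{CW89} for line arrangements.
Measuring area by distance functions to the boundary is an idea familiar from Ivanov's work on minimal fillings~\cite{Iva02}.

We also cannot afford to begin with a coreset for the clients, as~\cite{CPP19} does, because this multiplies the number of regions by a power of $1/\eps$.
Our regions are built around a constant-factor approximate solution, separately at each distance scale, and distances to the clients inside a region are preserved only on average.
A swap argument shows that this suffices for an optimum solution.

For Theorem~\ref{thm:lower} we build a planar graph with $N^2$ facilities, each of which stores an arbitrary bit string in its distances to a few clients, at relative precision about $1/N$.
The strings are partial assignments of a SAT formula.
A small facility coreset lets us discard one of them safely, and repeating this solves SAT, in the manner of results on membership comparable sets~\cite{Ogi95}.

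\section{Preliminaries on discs and divisions}\label{sec:prelims}

\subsection{Colors and area}

A \emph{disc} is a plane graph $H$ with positive edge lengths whose outer face is bounded by a cycle $\partial H$ and whose other faces are triangles.
Vertices not on $\partial H$ are \emph{inner}.
By a \emph{point} we mean a point of the union of the closed triangles.
For a point $x$ of a triangle and a corner $v$ of that triangle, let $x_v$ be the barycentric coordinate and put $h_v(x)=-\ln x_v\in[0,\infty]$.
For every vertex $t$ define
\[
\phi_t(x)=\min_{v}\big(\dist(t,v)+h_v(x)\big),
\]
where $v$ ranges over the three corners.
The definitions agree on common edges, so $\phi_t$ is continuous, and $\phi_t(v)=\dist(t,v)$ for vertices $v$.
On a triangle or an edge, $\phi_s-\phi_t$ stays between its smallest and largest values at the corners or endpoints.
In particular $|\phi_s-\phi_t|\leq\dist(s,t)$ everywhere.

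The coordinates $(h_{v_2}-h_{v_1},h_{v_3}-h_{v_1})$ identify the interior of a triangle $v_1v_2v_3$ with $\R^2$.
\emph{Area} means Lebesgue measure in these coordinates, summed over the triangles; it does not depend on the numbering of the corners.
Finitely many lines cut each copy of $\R^2$ into open \emph{cells} such that, within a cell, the minimum defining each $\phi_t$ is attained at a single fixed corner.
We call this corner the \emph{color} of $t$ at the points of the cell.
If $s$ has color $u$ and $t$ has color $v$, then $\phi_s-\phi_t$ equals $h_u-h_v$ plus a constant on the cell.
When estimating areas we ignore the points outside the cells.

\begin{lemma}\label{lem:arcs}
In every cell, the vertices of $\partial H$ of any one color are consecutive on $\partial H$.
\end{lemma}
\begin{proof}
If $t$ has color $v$, then so does every vertex of a shortest path from $t$ to $v$.
So each nonempty color class is connected and contains its corner.
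The corners are pairwise adjacent, hence the complement of a color class is connected too.
Two disjoint connected sets cannot alternate along $\partial H$.
\end{proof}

The next lemma is a form of the known fact that an additively weighted Voronoi diagram of three sites has at most two branching faces; see for instance~\cite{GKMSW21}.

\begin{lemma}\label{lem:triple}
Let $s,t,u$ be vertices and let $I,J$ be intervals.
The points at which $s,t,u$ have three different colors, $\phi_s-\phi_t\in I$, and $\phi_u-\phi_t\in J$ have total area at most $2|I||J|$.
\end{lemma}
\begin{proof}
The map $(\phi_s-\phi_t,\phi_u-\phi_t)$ preserves area on each cell in which the three colors differ.
So it suffices to show that almost every $(\alpha,\beta)\in\R^2$ has at most two preimages in these cells.

For almost every $(\alpha,\beta)$, at each vertex $v$ exactly one of the numbers $\dist(s,v)-\alpha$, $\dist(t,v)$, $\dist(u,v)-\beta$ is the smallest.
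This partitions $V(H)$ into sets $V_s,V_t,V_u$.
They are connected, because a shortest path from $v\in V_s$ to $s$ stays in $V_s$, and likewise for $t$ and $u$.
Let $x$ be a preimage of $(\alpha,\beta)$ and let $v$ be the color of $s$ at $x$.
Then $\dist(s,v)-\alpha+h_v(x)=\phi_t(x)=\phi_u(x)-\beta$, which implies $v\in V_s$.
In the same way the colors of $t$ and $u$ lie in $V_t$ and $V_u$.
Thus the triangle containing $x$ has a corner in each of the three sets.
This triangle determines the three colors, and hence determines $x$.
There are at most two such triangles, since adding a vertex inside each of three of them would produce a planar graph with a $K_{3,3}$ minor.
\end{proof}

\subparagraph*{Pieces and portals.}
Fix $\sigma>0$.
A \emph{piece} is a subpath $P$ of $\partial H$ of length at most $\sigma$, together with a set of its vertices, called \emph{portals}, that includes the endpoints and divides $P$ into parts of equal length, whose number is a power of two.
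A single vertex also counts as a piece.
Let $Y_P$ be the set of points at which all three colors occur among the portals of $P$.

\begin{lemma}\label{lem:piece}
For every piece $P$ we have $\area(Y_P)\leq4\sigma^2$.
Moreover, let $t$ be a portal of $P$, and let $s,s'$ be vertices of $\partial H$, each of which is a portal of $P$ or is not an internal vertex of $P$.
If $t,s,s'$ have three different colors at a point $x\notin Y_P$, then some endpoint of $P$ has the color of $t$ at $x$.
\end{lemma}
\begin{proof}
View the portals as the vertices of a polygon and triangulate it by repeated halving: each dyadic subpath of $P$ contributes the triple consisting of its endpoints and its midpoint.
At a point of $Y_P$ the polygon is colored with three nonempty arcs by Lemma~\ref{lem:arcs}, so by Sperner's lemma one of the triples has three different colors.
By Lemma~\ref{lem:triple}, the triple of a subpath of length $\lambda$ accounts for area at most $2\lambda^2$.
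Therefore $\area(Y_P)\leq\sum_{i\geq0}2^i\cdot2(\sigma/2^i)^2=4\sigma^2$.

For the second statement, suppose that neither endpoint has the color of $t$.
As $x\notin Y_P$, the endpoints have the same color.
The arc of this color avoids $t$, so it contains every vertex of $\partial H$ that is not internal to $P$.
One of $s,s'$ has the third color and must then be a portal of $P$, contradicting $x\notin Y_P$.
\end{proof}

\subsection{Divisions}

We need a variant of the diamonds of~\cite{CPP19} that also balances a load on the vertices.
Let $G$ be a plane triangulation, let $K$ be a connected subgraph containing a cycle, and let $R$ be a face of $K$.
Gluing the triangles of $G$ that lie in $R$ along the edges not in $K$ gives a disc $H_R$.
Its boundary is a copy of the facial walk of $R$, and its inner vertices are the vertices of $G$ inside $R$.
We use the same name for a vertex of $H_R$ and its original in $G$; note that $\dist_G\leq\dist_{H_R}$.
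Paths are \emph{non-overlapping} if no vertex of one is an internal vertex of another.

\begin{lemma}\label{lem:division}
Let $T$ be a spanning forest of a plane triangulation $G$, consisting of $m$ rooted trees, and let the vertices carry nonnegative loads of total $\Lambda$.
In polynomial time one can find a subgraph $K$ as above, with $\Oh(m+\Lambda)$ faces, such that for every face $R$:
\begin{enumerate}[(i)]
\item the inner vertices of $H_R$ have total load at most $1$;
\item the vertices of $\partial H_R$ are covered by at most six non-overlapping subpaths of $\partial H_R$, called \emph{sides}, each a copy of a path of $T$ from a vertex to one of its ancestors, called the \emph{top} of the side;
\item every vertex of $H_R$ is joined in $H_R$ to the top of some side by a copy of a path going up in $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $T$ to a spanning tree by a set $E_1$ of $m-1$ edges.
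The duals of the remaining edges form a tree on the faces of $G$, of maximum degree at most $3$; root it arbitrarily.
Let every vertex pass its load to one incident face, and let every edge of $E_1$ add load $1$ to both incident faces.
Repeatedly mark a lowest node of the dual tree whose remaining subtree has load more than $1$, and set that subtree aside.
Then mark the root and all lowest common ancestors of marked nodes.
There are $\Oh(m+\Lambda)$ marked nodes.
Delete all edges of the dual tree incident to them, and let $E_2$ be the corresponding edges of $G$.
Each resulting component is a single marked node, or has load at most $1$ and is incident to one or two deleted edges.

The components correspond to the faces of $T\cup E_1\cup E_2$.
Obtain $K$ from this graph by repeatedly removing non-root vertices of degree one.
Only edges of $T$ are removed, every non-root vertex of $K$ keeps the edge to its parent, and the faces consist of the same triangles as before.
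All triangles around an inner vertex of $H_R$ lie in $R$, which gives~(i).

Each facial walk traverses edges of $E_1\cup E_2$ between one and three times.
Between two such traversals it stays in $T$.
It never takes a step down followed by a step up, since this would be a turn at a non-root vertex of degree one.
So each of these stretches first goes up and then goes down, which gives~(ii).
For~(iii), follow $T$ upwards until reaching $\partial H_R$, and continue up along a side.
\end{proof}

\section{Packing facilities in a disc}\label{sec:packing}

Throughout this section we fix a disc $H$, a vertex $a$ called the \emph{anchor}, and $\sigma>0$.
The \emph{gain} of a vertex $t$ at a point $x$ is
\[
g_t(x)=\min\{5\sigma,\ \dist(a,t)+\phi_a(x)-\phi_t(x)\}.
\]
It lies between $0$ and $b_t=\min\{5\sigma,2\,\dist(a,t)\}$.
Write $g(x)=(g_t(x))_{t\in V(H)}$.
At a vertex within distance $\sigma$ of $a$ all gains are at most $2\sigma$, so no truncation occurs.
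Consequently, for all vertices $t,f,f'$,
\begin{equation}\label{eq:gain}
\dist(a,f')\leq\dist(a,f)\leq\sigma\quad\Longrightarrow\quad\dist(t,f')-\dist(t,f)\leq|g_t(f)-g_t(f')|.
\end{equation}
At a point $x$ of a cell there are two colors different from the color of $a$.
Let $S(x)$ and $S'(x)$ be the sets of vertices $t$ with $g_t(x)<5\sigma$ that have the first and the second of these colors, respectively.

\subparagraph*{The packing inequality.}
We compare gain vectors in a seminorm of the form $\|y\|=\max_{\nu}\sum_t\nu(t)|y_t|$, where $\nu$ ranges over a finite family of nonnegative weight functions on $V(H)$.
The indicator vector of a set $S$ is denoted by $\one_S$.

\begin{lemma}\label{lem:packing}
Let $X$ be a set of at least two vertices with $\|g(f)-g(f')\|>4$ for all distinct $f,f'\in X$.
Put $B_f=\{x\colon\|g(x)-g(f)\|\leq2\}$ and $B=\bigcup_{f\in X}B_f$. Then
\[
|X|\leq\sum_{t}\|\one_{\{t\}}\|\,b_t+2\int_B\|\one_{S(x)}\|\cdot\|\one_{S'(x)}\|\,dx.
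\]
\end{lemma}
\begin{proof}
For $\theta\in(0,b_t)$ let $\gamma_{t,\theta}=\{x\colon g_t(x)=\theta\}$.
After excluding finitely many values of $\theta$, this set contains no vertex, avoids the cells in which $t$ has the color of $a$, and meets the lines between cells in finitely many points.

\begin{claim}\label{cl:curve}
For such $\theta$, the set $\gamma_{t,\theta}$ is empty, a single arc, or a single closed curve.
\end{claim}
\begin{proof}
The function $g_t$ does not decrease along a shortest path towards $t$ and does not increase along a shortest path towards $a$.
So the vertices with $g_t>\theta$ form a connected set, and so do those with $g_t<\theta$.
If one of these sets is empty then so is $\gamma_{t,\theta}$.
Otherwise the edges between them are dual to a cycle.
Omitting the outer face leaves a path or a cycle of triangles, and $\gamma_{t,\theta}$ meets no other triangle.

In such a triangle one corner $u$ is separated from the other two.
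Along a straight segment from $u$ to a point of the opposite edge, the untruncated gain has the form $\min(h+\alpha,\beta)-\min(h+\alpha',\beta')$ plus a constant, where the parameter $h$ runs from $-\infty$ to $\infty$.
This function is monotone, strictly so between its two extreme values, and $\theta$ lies strictly between these values.
Hence every such segment contains exactly one point of the closed set $\gamma_{t,\theta}$.
These points form an arc joining the two edges at $u$, and the arcs in consecutive triangles join up.
\end{proof}

The \emph{length} of a part of $\gamma_{t,\theta}$ is the length of its image under $g$, measured in $\|\cdot\|$.
The sets $B_f$ are pairwise disjoint.
Fix $f\in X$, and follow a curve from $f$ towards another vertex of $X$ until the first point $z$ with $\|g(z)-g(f)\|=1$.
Let $J_t$ be the open interval between $g_t(f)$ and $g_t(z)$, and choose $\nu$ in the family with $\sum_t\nu(t)|J_t|=1$.
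For $\theta\in J_t$, the set $\gamma_{t,\theta}$ meets our curve, so it contains a point $x$ with $\|g(x)-g(f)\|\leq1$.
By Claim~\ref{cl:curve}, it is contained in $B_f$ or has length at least $1$ inside $B_f$.
Therefore
\begin{equation}\label{eq:oneball}
1\leq\sum_t\nu(t)\,\big|\{\theta\in J_t\colon\gamma_{t,\theta}\subseteq B_f\}\big|+\sum_t\nu(t)\int_0^{b_t}\mathrm{length}(\gamma_{t,\theta}\cap B_f)\,d\theta.
\end{equation}

Consider a cell in which $a$ has color $v_1$, with coordinates $\xi=h_{v_2}-h_{v_1}$ and $\eta=h_{v_3}-h_{v_1}$.
Almost everywhere in it we have $dg=\one_{S}\,d\xi+\one_{S'}\,d\eta$.
If $t\in S$, then $g_t$ equals $\xi$ plus a constant, the level curves of $g_t$ run in the direction of $\eta$, and their length element is $\|\one_{S'}\|\,d\eta$.
The case $t\in S'$ is symmetric.
By Fubini's theorem the second sum in~\eqref{eq:oneball} equals
\[
\int_{B_f}\big(\nu(S)\|\one_{S'}\|+\nu(S')\|\one_S\|\big)\,dx\leq2\int_{B_f}\|\one_S\|\cdot\|\one_{S'}\|\,dx.
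\]
In the first sum use $\nu(t)\leq\|\one_{\{t\}}\|$.
Now add up~\eqref{eq:oneball} over all $f\in X$, noting that a nonempty $\gamma_{t,\theta}$ is contained in at most one $B_f$.
\end{proof}

\subparagraph*{Frames.}
Let $\eps=2^{-q}$ for a positive integer $q$.
A \emph{frame} consists of $H,a,\sigma$ as above, a function $\mu\colon V(H)\to\R_{\geq0}$, and a family $\Pp$ of non-overlapping pieces.
Every piece $P$ has a level $\lvl(P)\in\{0,\dots,q\}$, and its portals divide it into $2^{q-\lvl(P)}$ parts, unless it is a single vertex.
The seminorm of the frame is
\begin{equation}\label{eq:norm}
\|y\|=\frac1{\eps\sigma}\max\Big\{\sum_t\mu(t)|y_t|,\ \max_{P\in\Pp}\ \max_{t\text{ portal of }P}2^{-\lvl(P)}|y_t|\Big\}.
\end{equation}

\begin{lemma}\label{lem:frame}
In a frame, let $X$ be a set of vertices within distance $\sigma$ of $a$ with $\|g(f)-g(f')\|>4$ for all distinct $f,f'\in X$.
\begin{enumerate}[(a)]
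\item If $\Pp=\emptyset$ and $m=\sum_t\mu(t)\min\{1,\dist(a,t)/\sigma\}$ is at most $1$, then $|X|\leq1+\Oh(m\eps^{-2})$.
\item Suppose that $a$ lies on $\partial H$ and is not internal to any piece, that $\mu$ is supported on inner vertices and has total $\Oh(1)$, and that for every $j$ there are $\Oh(2^j)$ pieces of level at most $j$.
Then $|X|=\Oh(q\eps^{-2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $|X|\geq2$ and apply Lemma~\ref{lem:packing}.
By Lemma~\ref{lem:triple}, the points with $s\in S(x)$ and $t\in S'(x)$ have area at most $2b_sb_t$. Hence
\begin{equation}\label{eq:mumu}
\int\mu(S)\mu(S')\,dx\leq2\Big(\sum_t\mu(t)b_t\Big)^2.
\end{equation}
In case~(a) we have $\sum_t\mu(t)b_t\leq5m\sigma$, so $|X|\leq5m/\eps+100m^2/\eps^2$, as required.

We turn to~(b). The first term in Lemma~\ref{lem:packing} is at most
\[
\frac5\eps\Big(\Oh(1)+\sum_{j=0}^q\Oh(2^j)\cdot(2^{q-j}+1)\cdot2^{-j}\Big)=\Oh(\eps^{-2}).
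\]
Let $\pi(S)$ be the maximum of $2^{-\lvl(P)}$ over the pieces $P$ with a portal in $S$, or $0$ if there are none.
Then $\|\one_S\|\leq(\mu(S)+\pi(S))/(\eps\sigma)$, so it remains to prove
\begin{equation}\label{eq:goal}
\int_B(\mu(S)+\pi(S))(\mu(S')+\pi(S'))\,dx=\Oh(q\sigma^2).
\end{equation}
The product $\mu(S)\mu(S')$ contributes $\Oh(\sigma^2)$ by~\eqref{eq:mumu}.
The other products are handled by two claims.

\begin{claim}\label{cl:pp}
Let $Z_j$ be the set of points of $B$ at which both $S$ and $S'$ contain a portal of a piece of level at most $j$.
Then $\area(Z_j)=\Oh(2^j\sigma^2)$.
\end{claim}
\begin{proof}
Consider only the $\Oh(2^j)$ pieces of level at most $j$.
Their sets $Y_P$ have total area $\Oh(2^j\sigma^2)$.
Let $x\in Z_j$ lie in none of these sets.
By Lemma~\ref{lem:piece}, both colors different from the color of $a$ occur on endpoints of the pieces.
List $a$ and the endpoints in their cyclic order on $\partial H$.
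By Lemma~\ref{lem:arcs}, some two consecutive entries $s,t$ have these two colors.
Since $x\in B$, the gain of every portal at $x$ is at most $2\sigma+2\cdot2^q\eps\sigma=4\sigma$.
So $\phi_s-\phi_a$ and $\phi_t-\phi_a$ lie in fixed intervals of length $4\sigma$.
By Lemma~\ref{lem:triple}, each of the $\Oh(2^j)$ consecutive pairs accounts for area $\Oh(\sigma^2)$.
\end{proof}

\begin{claim}\label{cl:cp}
Let $c$ be an inner vertex and $P$ a piece.
The points at which one of $S,S'$ contains $c$ and the other contains a portal of $P$ have area $\Oh(\sigma^2)$.
\end{claim}
\begin{proof}
We unroll $H$ around $c$ in order to bring $c$ to the boundary.
Let $Q$ be a shortest path from $c$ to $\partial H$.
Cut $H$ open along $Q$, duplicating its edges and all its vertices except $c$, and glue five copies of the result in a row along the copies of $Q$.
We obtain a disc $\widetilde H$ with a length-preserving projection onto $H$.
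Its boundary consists of two copies of $Q$ meeting at $c$ and a path $W$ that winds five times around $\partial H$.
Identify the interiors of the triangles of $H$ with those of the middle copy.

Let $x$ be one of the points in question and let $t$ be the portal.
For each $s\in\{a,c,t\}$ take a shortest path in $H$ to $s$ from the corner that is the color of $s$ at $x$.
Since $Q$ is a shortest path, we may assume that this path meets $Q$ in a single subpath or not at all.
It therefore lifts to a path that starts at the corresponding corner in the middle copy and stays in the three middle copies.
Let $\tilde s$ be its end; thus $\tilde c=c$ and $\tilde a,\tilde t\in W$.
The projection does not increase distances, so at $x$ the vertex $\tilde s$ has the same color in $\widetilde H$ as $s$ has in $H$, and $\phi_{\tilde s}(x)=\phi_s(x)$.

The vertex $\tilde t$ is a portal of a lift $\widetilde P\subseteq W$ of $P$, and neither $\tilde a$ nor $\tilde c$ is internal to $\widetilde P$.
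There are $\Oh(1)$ possibilities for $\tilde a$ and $\widetilde P$; fix one.
Apply Lemma~\ref{lem:piece} in $\widetilde H$.
Unless $x$ lies in the set $Y_{\widetilde P}$ of area at most $4\sigma^2$, some endpoint $\tilde p$ of $\widetilde P$ has the color of $\tilde t$, so $\tilde a,\tilde c,\tilde p$ have three different colors.
Let $p$ be the projection of $\tilde p$.
As $g_c(x),g_t(x)<5\sigma$ and $P$ has length at most $\sigma$, we get
\[
|\phi_{\tilde c}(x)-\phi_{\tilde a}(x)-\dist_H(a,c)|\leq5\sigma,\qquad|\phi_{\tilde p}(x)-\phi_{\tilde a}(x)-\dist_H(a,p)|\leq7\sigma.
\]
By Lemma~\ref{lem:triple} in $\widetilde H$, such points have area $\Oh(\sigma^2)$ for each of the two endpoints.
\end{proof}

By Claim~\ref{cl:pp}, $\int_B\pi(S)\pi(S')\,dx\leq\sum_{j=0}^q2^{-j}\area(Z_j)=\Oh(q\sigma^2)$.
By Claim~\ref{cl:cp}, the two mixed products contribute at most $\sum_c\mu(c)\sum_{P}2^{-\lvl(P)}\cdot\Oh(\sigma^2)=\Oh(q\sigma^2)$.
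This proves~\eqref{eq:goal}.
\end{proof}

\section{Facility coreset of near-optimal size}\label{sec:main}

We now prove Theorem~\ref{thm:upper}.
It is enough to achieve the factor $1+\Oh(\eps)$ for $\eps=2^{-q}$ with $q\geq7$.
If $1/\eps>n$ we return $F$, so assume $1/\eps\leq n$.
Triangulate $G$ with edges too long to lie on any shortest path.
In this section $\dist$ without a subscript refers to $G$.

Compute an $\Oh(1)$-approximate solution $A\subseteq F$ by the deterministic local search of Arya et al.~\cite{AGKMMP04}, and put $\Delta=\conn(A)/k$.
If $\Delta=0$ we return $A$.

\subparagraph*{Step 1: Scales, nets and loads.}
The \emph{scale} of a facility $f\in F\setminus A$ is the integer power of two $\sigma$ with $\sigma/4<\dist(f,A)\leq\sigma/2$.
Order $A$ so that each element is farthest from the set of preceding ones.
For every power of two $\sigma$, let $N_\sigma$ be the longest prefix whose elements are pairwise more than $\eps\sigma$ apart.
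Every element of $A$ is within distance $\eps\sigma$ of $N_\sigma$, so every facility of scale $\sigma$ is within distance $\sigma$ of $N_\sigma$.
At scale $\sigma$, each vertex \emph{belongs} to its nearest element of $N_\sigma$, with ties broken arbitrarily.
The \emph{load} of a client $c$ is
\[
\ell_\sigma(c)=\begin{cases}w(c)\min\{\sigma,\dist(c,N_\sigma)\}/\Delta&\text{if }\dist(c,N_\sigma)>2\eps\sigma,\\0&\text{otherwise.}\end{cases}
\]
Let $\Lambda_\sigma=\sum_c\ell_\sigma(c)$.
An element $s\in N_\sigma$ is \emph{crowded} if another element of $N_\sigma$ is within distance $4\sigma/\eps$ of it.
It is \emph{busy} if it is crowded or the clients belonging to it have total load more than $1$, and \emph{quiet} otherwise.
Let $M_\sigma$ be the set of busy elements.

\begin{claim}\label{cl:count}
$\sum_\sigma(\Lambda_\sigma+|M_\sigma|)=\Oh(kq)$.
\end{claim}
\begin{proof}
If $\ell_\sigma(c)>0$, then $\dist(c,A)>\eps\sigma$ and $\dist(c,N_\sigma)\leq2\,\dist(c,A)$. Hence
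\[
\sum_\sigma\ell_\sigma(c)\leq\frac{w(c)}\Delta\sum_{\sigma<\dist(c,A)/\eps}\min\{\sigma,2\,\dist(c,A)\}=\Oh(q)\cdot\frac{w(c)\,\dist(c,A)}\Delta,
\]
and $\sum_\sigma\Lambda_\sigma=\Oh(kq)$.
At most $\Lambda_\sigma$ elements of $N_\sigma$ are busy without being crowded.

Let $\sigma'=8\sigma/\eps^2$.
The elements of $N_{\sigma'}\subseteq N_\sigma$ are more than $8\sigma/\eps$ apart.
So each of them that is crowded at scale $\sigma$ has its witness in $N_\sigma\setminus N_{\sigma'}$, and no two share a witness.
Thus at most $2(|N_\sigma|-|N_{\sigma'}|)$ elements are crowded at scale $\sigma$.
The sum over $\sigma$ telescopes to at most $2k(2q+3)$.
\end{proof}

Steps 2 and 3 are performed for each of the at most $n$ scales $\sigma$ of facilities.
They create frames, and make every facility of scale $\sigma$ a \emph{candidate} of one frame.

\subparagraph*{Step 2: Frames for the quiet elements.}
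For each quiet $s\in N_\sigma$ create a frame with disc $G$, anchor $s$, and no pieces.
Set $\mu(c)=w(c)\sigma/\Delta$ for the clients of positive load that belong to $s$, and $\mu=0$ elsewhere.
The candidates are $s$ and the facilities of scale $\sigma$ belonging to $s$.
Lemma~\ref{lem:frame}(a) applies, with $m$ equal to the total load of the clients belonging to $s$.

\subparagraph*{Step 3: Frames for the busy elements.}
Let $F_\sigma$ be the set of facilities of scale $\sigma$ that belong to busy elements, and assume that it is nonempty.
Call a client \emph{relevant} if it is within distance $\sigma/\eps$ of $F_\sigma$.
A relevant client $c$ is within distance $2\sigma/\eps$ of some $s\in M_\sigma$, so the element of $N_\sigma$ to which $c$ belongs is either $s$ or crowded.
Therefore
\begin{equation}\label{eq:relevant}
\dist(c,M_\sigma)=\dist(c,N_\sigma)\qquad\text{for every relevant client }c.
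\end{equation}

Let $T$ be a forest of shortest paths from all vertices to the set $M_\sigma$, rooted at $M_\sigma$.
Apply Lemma~\ref{lem:division} with the loads $\ell_\sigma$ to obtain a subgraph $K$.
For every face $R$ of $K$ and every top $a$ of a side of $H_R$ we create a frame with disc $H=H_R$ and anchor $a$.
This gives $\Oh(|M_\sigma|+\Lambda_\sigma)$ frames.
For each $f\in F_\sigma$ choose one copy of $f$ in one of the discs.
By Lemma~\ref{lem:division}(iii), some top $a$ satisfies $\dist_H(a,f)\leq\dist(f,M_\sigma)\leq\sigma$.
We make this copy of $f$ a candidate of the corresponding frame.
It remains to define $\Pp$ and $\mu$ for each frame.

On each side take the minimal subpath containing all its vertices $u$ with $\dist(a,u)\leq2\sigma/\eps$, if there are any.
Cut this subpath into pieces of length $\sigma$, the last possibly shorter.
The level of a piece is the least $j\in\{0,\dots,q\}$ such that the piece contains a vertex $u$ of $H_R$ with $\dist(a,u)\leq2^{j+1}\sigma$; pieces with no such $j$ are discarded.
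Place the portals, subdividing boundary edges where needed, and triangulate again with long edges.
A side is a copy of a shortest path of $G$, so its vertices with $\dist(a,u)\leq2^{j+1}\sigma$ lie on a subpath of length at most $2^{j+2}\sigma$.
Hence there are $\Oh(2^j)$ pieces of level at most $j$.
The pieces are non-overlapping and $a$ is internal to none of them.
By the minimality of the level,
\begin{equation}\label{eq:level}
2^{\lvl(P)}\sigma\leq\max\{\sigma,\dist(a,u)\}\qquad\text{for every vertex $u$ of $H_R$ on a piece }P.
\end{equation}

By Lemma~\ref{lem:division}(iii), the vertices of $H_R$ lie in at most six trees of $T$.
For the root $s$ of each of them put $r_s=\max\{\sigma,\dist(a,s)\}/40$.
Let $\core(s)$ be the set of clients that are inner vertices of $H_R$, lie in the tree of $s$, and are within distance $r_s$ of $s$.
Define
\[
\mu(c)=\begin{cases}w(c)/w(\core(s))&\text{if }c\in\core(s),\\ w(c)\sigma/\Delta&\text{if $c$ is a relevant inner client that lies in no core,}\\0&\text{otherwise.}\end{cases}
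\]
In the second case~\eqref{eq:relevant} gives $\dist(c,N_\sigma)>\sigma/40>2\eps\sigma$, so $\mu(c)\leq40\,\ell_\sigma(c)$.
By Lemma~\ref{lem:division}(i), the total of $\mu$ is at most $46$.
Thus Lemma~\ref{lem:frame}(b) applies.

\subparagraph*{Step 4: Construction of the set $F_0$.}
In each frame, scan the candidates in order of nondecreasing distance from the anchor, measured in the disc.
Keep a candidate $f$ if $\|g(f)-g(f')\|>4$ for all candidates $f'$ kept so far.
Let $F_0$ consist of $A$ and all kept candidates.
All steps take polynomial time.

The first candidate kept in a frame from Step 2 is its anchor, which lies in $A$.
By Lemma~\ref{lem:frame} and Claim~\ref{cl:count},
\[
|F_0|\leq k+\sum_\sigma\Oh(\Lambda_\sigma\eps^{-2})+\sum_\sigma\Oh(|M_\sigma|+\Lambda_\sigma)\cdot\Oh(q\eps^{-2})=\Oh(kq^2\eps^{-2}).
\]
Every candidate $f$ has a \emph{proxy}: a kept candidate $f'$ of the same frame, possibly $f$ itself, that is no farther from the anchor and satisfies $\|g(f)-g(f')\|\leq4$.

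\subparagraph*{Approximation factor.}
Let $D^\star$ be an optimum solution.
Partition the clients into clusters $C_f$, for $f\in D^\star$, according to their nearest facilities.
Fix $f\in D^\star\setminus A$, and let $\sigma$ be its scale, $H$ and $a$ the disc and the anchor of its frame, and $f'$ its proxy.
We shall prove that
\begin{equation}\label{eq:error}
\sum_{c\in C_f}w(c)\big(\dist(c,f')-\dist(c,f)\big)\leq4\eps\Delta+\Oh(\eps)\sum_{c\in C_f}w(c)\big(\sigma+\dist(c,f)\big).
\end{equation}
This suffices.
Indeed, $\sigma<4\,\dist(f,A)\leq4\,\dist(c,f)+4\,\dist(c,A)$ for every client $c$.
So replacing every $f\in D^\star\setminus A$ with its proxy gives a solution contained in $F_0$ of cost at most
\[
\conn(D^\star)+4\eps k\Delta+\Oh(\eps)\big(\conn(D^\star)+\conn(A)\big)=(1+\Oh(\eps))\,\conn(D^\star).
\]

Write $e(c)=\dist(c,f')-\dist(c,f)$ and $y=g(f)-g(f')$.
We always have $e(c)\leq\dist(f,f')\leq2\sigma$.
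So if $\dist(c,f)>\sigma/\eps$ then $e(c)\leq2\eps\,\dist(c,f)$, and from now on we consider only clients $c\in C_f$ with $\dist(c,f)\leq\sigma/\eps$.

\subparagraph*{Quiet case.}
Suppose that the frame comes from Step 2.
The clients in question are within distance $2\sigma/\eps$ of $a$, and $a$ is not crowded, so they belong to $a$.
By~\eqref{eq:gain} we have $e(c)\leq|y_c|$.
For a client of load zero, $|y_c|\leq2\,\dist(a,c)\leq4\eps\sigma$.
The clients of positive load contribute at most $(\Delta/\sigma)\sum_c\mu(c)|y_c|\leq4\eps\Delta$ in total, by~\eqref{eq:norm}.
This proves~\eqref{eq:error}.

\subparagraph*{Busy case.}
Suppose that the frame comes from Step 3, and fix a shortest path in $G$ from $f$ to $c$.

Assume first that this path meets $K$, and let $u$ be its first vertex on $K$.
The part of the path up to $u$ lifts to $H$ and ends on $\partial H$, so $\dist_H(f,u)=\dist(f,u)$.
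As $\dist(a,u)\leq\sigma+\dist(c,f)\leq2\sigma/\eps$, the vertex $u$ lies on a piece, say of level $j$.
Some portal $t$ of this piece satisfies $\dist_H(u,t)\leq2^j\eps\sigma$, and $|y_t|\leq4\cdot2^j\eps\sigma$ by~\eqref{eq:norm}.
From~\eqref{eq:gain} and the triangle inequality we get $\dist_H(f',u)\leq\dist_H(f,u)+6\cdot2^j\eps\sigma$.
Together with~\eqref{eq:level} this gives
\[
e(c)\leq6\cdot2^j\eps\sigma\leq6\eps\big(\sigma+\dist(c,f)\big).
\]

Let $C'\subseteq C_f$ be the set of the remaining clients, whose paths avoid $K$.
Each $c\in C'$ is a relevant inner client of $H$ with $\dist_H(c,f)=\dist(c,f)$, so $e(c)\leq|y_c|$ by~\eqref{eq:gain}.
To sum these errors we need to know that the cores served by $f$ are not too heavy.
This is where we use the optimality of $D^\star$.

\begin{claim}\label{cl:swap}
If $\core(s)$ intersects $C_f$, then $w(\core(s))\leq2w(C_f)$.
\end{claim}
\begin{proof}
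Let $d=\dist(f,s)$.
Since $s\in A$, we have $d>\sigma/4$, and thus $r_s\leq(\sigma+d)/40\leq d/8$.
Pick $c_0\in\core(s)\cap C_f$.
Every $c\in\core(s)$ satisfies
\[
\dist(c,D^\star)\geq\dist(c_0,D^\star)-2r_s=\dist(c_0,f)-2r_s\geq d-3r_s\geq\dist(c,s)+d/2.
\]
Replace $f$ with $s$ in $D^\star$.
The connection distance drops by at least $d/2$ on $\core(s)$, grows by at most $d$ on $C_f$, and does not grow elsewhere.
As $D^\star$ is optimal, $w(\core(s))\cdot d/2\leq w(C_f)\cdot d$.
\end{proof}

By Claim~\ref{cl:swap} and the definition of $\mu$, every $c\in C'$ has $w(c)\leq(\Delta/\sigma+2w(C_f))\,\mu(c)$. Therefore
\[
\sum_{c\in C'}w(c)e(c)\leq\big(\Delta/\sigma+2w(C_f)\big)\sum_c\mu(c)|y_c|\leq4\eps\Delta+8\eps\sigma\,w(C_f).
\]
This proves~\eqref{eq:error} in the busy case, and completes the proof of Theorem~\ref{thm:upper}.

\section{Lower bound for facility coresets}\label{sec:lower}

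Let $\psi$ be a 3-CNF formula with variables $z_1,\dots,z_s$ and at most $s$ clauses, where $s\geq2$; adding unused variables brings any formula to this form.
A partial assignment is \emph{extendable} if it extends to a satisfying assignment of $\psi$.
Theorem~\ref{thm:lower} will follow from the next lemma.

\begin{lemma}\label{lem:composition}
There is a constant $c_0$ such that, given $\psi$, a list of $N^2$ partial assignments, and an integer $r\geq1$, one can construct in time $(sNr)^{\Oh(1)}$ a planar \kmed{} instance with unit client weights and a number $\eps$ with the following properties.
\begin{enumerate}[(i)]
\item We have $k=r\kappa$, $\kappa\leq s^{c_0}$ and $N\leq1/\eps\leq Ns^{c_0}$, where $\kappa$ and $\eps$ do not depend on $r$.
\item Every entry of the list has $r$ facilities of its own, called its \emph{selectors}.
If some entry is extendable, then every $(1+\eps)$-approximate solution contains at least $r/2$ selectors of extendable entries.
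\end{enumerate}
\end{lemma}

Let us first derive Theorem~\ref{thm:lower}.
Suppose that a facility $\eps$-coreset $F_0$ of this instance has size less than $rN^2/2$.
Then some entry has fewer than $r/2$ selectors in $F_0$.
By~(ii) it cannot be the only extendable entry, so we may discard it.

This lets us decide whether $\psi$ is satisfiable.
For $i=0,1,\dots,s$ we compute a list of fewer than $N^2$ assignments to $z_1,\dots,z_i$ that contains an extendable one if $\psi$ is satisfiable.
To pass from $i$ to $i+1$, extend every entry in both ways.
Then, while there are at least $N^2$ entries, take any $N^2$ of them and discard one as above.
At the end test the remaining assignments.
In total we compute at most $sN^2$ coresets.

In case~(a) take $r=1$ and $N=s^{c_1}$ for a large constant $c_1=c_1(\alpha,\delta)$.
In case~(b) take $c=6c_0+4$, $N=2^{\lceil\sqrt s\rceil}$ and $r=\lceil\eps^{-\gamma}/\kappa\rceil$, so that $\eps^{-\gamma}\leq k\leq2\eps^{-\gamma}$ for large $s$.
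In both cases~(i) gives $|F_0|=\Oh(rN^2/s^2)$, which is small enough for large $s$.
We thus solve 3-SAT in polynomial time in case~(a), and in time $2^{\Oh(\sqrt s)}$ in case~(b).
The latter contradicts ETH by the sparsification lemma~\cite{IPZ01}.
If the algorithm is randomized, let $F_0$ be the union of the outputs of $s$ independent runs, ignoring those that exceed the size bound.
This set is still small enough, and it fails to be a coreset with probability at most $2^{-s}$, so a union bound applies.
An unsatisfiable formula is never accepted.

The rest of the section proves Lemma~\ref{lem:composition}.
The instance consists of $r$ copies of one \emph{block}, and for now we allow clients of weight $3$.

\subparagraph*{Step 1: Store the list in distances.}
Let $m=4s+1$ and identify the entries of the list with the points of the grid $\{1,\dots,N\}^2$.
For each $j\in\{1,\dots,m\}$ draw all lines of slope $j$ through grid points, and clip them to the strip $-mN\leq x\leq N$.
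Their endpoints and crossings are the vertices of a plane graph.
The $x$-coordinates of vertices are fractions with denominators less than $m$, so each edge has horizontal extent at least $1/m^2$.
On the left border of the strip, lines of slope $j$ end at heights between $1-j(m+1)N$ and $N-j(mN+1)$.
These ranges are disjoint for different $j$.

For a grid point $p$, let $\beta_{4i-3}(p)=1$ if the entry $p$ sets $z_i$ to false, and let $\beta_{4i}(p)=1$ if it sets $z_i$ to true.
All other values $\beta_j(v)$, for vertices $v$, are $0$. Define
\[
\Psi_j(x,y)=2m^2\big((m^2-j^2)x+2jy\big),\qquad\Phi_j=\Psi_j+\beta_j.
\]
Along an edge of slope $i$ and horizontal extent $\tau$, traversed from left to right, $\Psi_j$ grows by $2m^2\tau(m^2+i^2-(i-j)^2)$.
This is at least $2$, and the value for $j=i$ exceeds all the others by at least $2$.
Hence every $\Phi_j$ grows along the edge, and none grows more than $\Phi_i$.
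We let the length of the edge be the growth of $\Phi_i$.
Then $\Phi_j$ changes along any path by at most the length of the path, with equality along lines of slope $j$.

Choose an integer $B$ with $N\leq B=\Oh(m^5N)$ that bounds all $|\Psi_j|$ and $|\Phi_j|$ on the vertices, and let $L=10mB$.
To the left of the strip add clients $t_1,\dots,t_m$, called \emph{terminals}.
Join $t_j$ to the left endpoint $v$ of every line of slope $j$ by an edge of length $L+\Phi_j(v)$.
The graph remains planar.
The terminals $t_{4i-3},t_{4i-2},t_{4i-1},t_{4i}$ get weights $1,3,3,1$, and $t_m$ gets weight $1$.
Since $\Psi_j$ is quadratic in $j$,
\begin{equation}\label{eq:third}
\Psi_{4i-3}+3\Psi_{4i-1}=3\Psi_{4i-2}+\Psi_{4i}.
\end{equation}
Put $\Psi=\Psi_m+\sum_{i=1}^s(\Psi_{4i-3}+3\Psi_{4i-1})$.
To each grid point $p$ attach its selector $f_p$ by a pendant edge of length $2B-\Psi(p)/m\in[B,3B]$. Then
\begin{equation}\label{eq:selector}
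\dist(t_j,f_p)=L+2B+\Phi_j(p)-\Psi(p)/m\in[L,L+4B].
\end{equation}
Indeed, this is the minimum over paths avoiding the other terminals.
All edges at terminals, including those added below, have length at least $L-B$, so a path through another terminal has length at least $3(L-B)>L+4B$.

\subparagraph*{Step 2: Attach the formula.}
Draw the incidence graph of $\psi$ to the left of the terminals, with $z_1,\dots,z_s$ in order on a vertical line and everything else to the left of this line.
Lichtenstein's crossover gadget~\cite{Lic82} replaces each crossing locally by $\Oh(1)$ new variables and clauses.
The result is a formula $\psi'$ with a plane incidence graph, whose satisfying assignments restrict to exactly the satisfying assignments of $\psi$.
Join $z_i$ to $t_{4i-3},\dots,t_{4i}$ without crossings.

Every clause of $\psi'$ becomes a client.
Every variable, say of degree $d$, is replaced with a cycle of $4d$ vertices that are alternately clients and facilities, and these $2d$ facilities are labeled alternately \emph{true} and \emph{false}.
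Give the $d$ edges at the variable, in their cyclic order, disjoint pairs of consecutive facilities.
An edge to a clause is attached to the facility of its pair whose label satisfies the clause.
The edges to $t_{4i-2}$ and $t_{4i}$ are attached to true facilities, and the edges to $t_{4i-3}$ and $t_{4i-1}$ to false facilities.
All edges of this step have length $L$ and all new clients have weight $1$.

This completes the block.
Let $W$ be its total client weight, and let $\kappa$ be $1$ plus the sum of the degrees $d$.
Join $r$ copies of the block in a row by edges of length $2L$, and set $k=r\kappa$ and $\eps=1/(6WL)$.
Property~(i) is clear.

\subparagraph*{Step 3: Read the solution.}
Say that a facility \emph{covers} the clients adjacent to it, and that a selector covers the terminals of its block.
Every client is at distance at least $L$ from every facility, and at least $2L$ from every facility that does not cover it.
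A cycle with $2d$ clients and $d-e$ open facilities has at least $2e$ uncovered clients, and $t_m$ is covered only by selectors.
So a block with $\kappa-e$ open facilities has at least $e$ uncovered clients.

Suppose that a block has exactly $\kappa$ open facilities and all its clients are covered.
Then exactly one selector $f_p$ is open, and on each cycle the open facilities are exactly those of one label.
The labels form a satisfying assignment of $\psi'$.
The terminals without an adjacent open facility are $t_m$, the pairs $t_{4i-3},t_{4i-1}$ for true variables $z_i$, and the pairs $t_{4i-2},t_{4i}$ for false ones.
Their total weight is $m$.
By~\eqref{eq:third} and~\eqref{eq:selector}, the cost of the block is exactly
\[
WL+U+(\text{the number of variables on which the entry $p$ contradicts the assignment}),
\]
where $U=2mB$.
In particular, if some entry is extendable then there is a solution of cost $r(WL+U)$.

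Now take any solution.
For a block with $\kappa'$ open facilities, define its \emph{excess} as the cost of its clients, minus $WL+U$, plus $(U+1)(\kappa'-\kappa)$.
If $\kappa'>\kappa$, the cost is at least $WL$ and the excess is at least $1$.
If $\kappa'=\kappa-e$ with $e\geq1$, the excess is at least $e(L-U-1)-U\geq1$, because $L\geq2U+2$.
If $\kappa'=\kappa$ and some client is uncovered, the excess is at least $L-U\geq1$.
In the remaining case it is the number of contradicted variables.
Thus the excess is always nonnegative, and it is at least $1$ unless the block has an open selector of an extendable entry.
As at most $r\kappa$ facilities are open, the cost of the solution is at least $r(WL+U)$ plus the number of blocks without such a selector.

Finally, replace each client of weight $3$ with three pendant clients at distance $1$ from it.
This adds the same amount, at most $rW$, to the cost of every solution.
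If some entry is extendable, a $(1+\eps)$-approximate solution exceeds the optimum by at most $\eps r(WL+U+W)\leq r/2$.
So at least $r/2$ blocks have an open selector of an extendable entry.
This proves Lemma~\ref{lem:composition}, and with it Theorem~\ref{thm:lower}.

\end{document}
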